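\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\D}{\mathsf{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cro}{\mathrm{cr}}

\newtheorem{theor}{Theorem}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prp}[theor]{Proposition}

\title[Orbits of curves with many self-intersections in large genus]{Mapping class group orbits of curves whose self-intersection number grows with the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count mapping class group orbits of curves with $k$ self-intersections on a closed surface of genus $g$, when $k$ and $g$ grow together. For $\sqrt g\ll k=O(g)$ we determine the number of orbits up to a factor $e^{o(k)}$. The growth rate is given by an explicit integral of the cube of Euler's product.

We also locate a phase transition at $k\asymp\sqrt g$. Below it, a random orbit lives on a subsurface of negligible genus. Above it, this genus is asymptotically as large as possible.

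The proofs combine an exact recursion for filling systems of arcs and curves with two equations of the KP hierarchy.
\end{abstract}

\maketitle

\section{Introduction}

Up to homeomorphism, a surface carries finitely many curves with a given number of self-intersections. Let $N_g(k)$ be the number of mapping class group orbits of free homotopy classes of curves with self-intersection number $k$ on the closed oriented surface $\Sigma_g$. Our curves are unoriented, essential and primitive. The number $N_g(k)$ depends on two parameters, and nearly everything known about it keeps one of them fixed. We first recall these results.

For fixed $g$, the first bounds are due to Sapir \cite{Sapir}. Aougab and Souto \cite{AS} proved that, for every $\delta>0$ and all $k$ large enough in terms of $g$ and $\delta$,
\[
e^{(\pi\sqrt{2g-2}-\delta)\sqrt k}\le N_g(\le k)\le e^{(8\sqrt{g-1}+\delta)\sqrt k}.
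\]
Parlier \cite{Parlier} recently gave explicit bounds for the related count of geodesics of bounded length and self-intersection number.

For fixed $k$, Cahn, Fanoni and Petri \cite{CFP} proved that
\[
N_g(k)\sim C_k\,\frac{g^{k+1}}{(k+1)!}\qquad\text{as }g\to\infty,
\]
where $C_k$ is a weighted count of planar ribbon graphs. They remarked that their method allows moderate growth of $k$. The frequencies of these orbits were studied by Liu, Rafi, Souto and Trin \cite{LRST}.

Between the two regimes, the closest result we know is Mondal's \cite{Mondal}. It states that the number of orbits of filling multicurves with the least possible number $2g-1$ of crossings is asymptotic to $16^g(2g)!/(64\pi\sqrt2\,g^3)$. For single curves this gives an upper bound.

We let $k$ grow at any rate up to a multiple of $g$. Write $(q)_n=\prod_{i=1}^n(1-q^i)$, allowing $n=\infty$. For $0<q<1$ and $\theta\ge1$, set
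\[
A(q)=\frac14\int_q^1\frac{(1-p)\,(p)_\infty^3}{p^2}\,dp,
\qquad
f(\theta)=\inf_{0<q<1}\ \log\frac1{q^{\theta}A(q)} .
\]

\begin{theor}\label{main}
Let $g,k\to\infty$ with $k/\sqrt g\to\infty$ and $k/g$ bounded. Put $\nu=\min(k,2g)$. Then
\[
N_g(k)=\nu!\,\exp\big(\nu f(k/\nu)+o(k)\big).
\]
\end{theor}

We have $f(1)=\log4$. So the theorem says that
\[
N_g(k)=\begin{cases}
4^k\,k!\;e^{o(k)}&\text{if }\sqrt g\ll k\le2g,\\[2pt]
(2g)!\;e^{2gf(\theta)+o(g)}&\text{if }k/2g\to\theta\in[1,\infty).
\end{cases}
\]
The second line covers the range in which curves can fill the surface. It is an analogue for homotopy classes of the count of high genus triangulations by Budzinski and Louf \cite{BL}. As $\theta\to\infty$ we have $f(\theta)\sim\pi\sqrt{2\theta}$, so the exponent $2gf(\theta)$ approaches the form $2\pi\sqrt{gk}$ and has the order found by Aougab and Souto.

The scale $\sqrt g$ in Theorem \ref{main} cannot be lowered. It is where the behavior found in \cite{CFP} ends.

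\begin{theor}\label{small}
Uniformly for $g\ge2$ and $1\le k\le2g$,
\[
\log N_g(k)=\max\big\{(k+1)\log(g/k),\ k\log k\big\}+O(k).
\]
\end{theor}

Both theorems also hold for $N_g(\le k)$, and hence remain true if proper powers are counted as curves. The transition is visible in the second invariant studied in \cite{CFP}, the minimal genus of a subsurface containing the curve.

\begin{cor}\label{genus}
Let $h$ be the minimal genus of a uniformly random orbit of curves with $k\ge1$ self-intersections on $\Sigma_g$, and let $g\to\infty$. If $k=o(\sqrt g)$, then $h/k\to0$ in probability. In the range of Theorem \ref{main}, $h/\min(k/2,g)\to1$ in probability.
\end{cor}

We do not determine the factor $e^{o(k)}$. We also do not treat punctured surfaces or the range $k/g\to\infty$.

The proof has three parts. We first show that filling systems of arcs and curves, weighted by $q$ per crossing, satisfy a discrete form of Mirzakhani's recursion \cite{Mir1}. We then find the growth of the solution in large genus. Finally we pass between systems and single curves.

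The recursion itself is known in another setting. At $q=0$ it is Norbury's \cite{Norbury}. For general $q$ it belongs to the matrix model of Jafferis, Kolchmeyer, Mukhametzhanov and Sonner \cite{JKMS}, whose discrete volumes were introduced by Okuyama \cite{Okuyama} and studied by Do and Norbury \cite{DN1,DN2} and by Giacchetto, Maity and Mazenc \cite{GMM}. Budd \cite{Budd} relates the planar case of this model to crossings of geodesic chord diagrams. We derive the form we need directly.

Our comparisons in large genus are modeled on those of Mirzakhani \cite{Mir2} and Mirzakhani and Zograf \cite{MZ}. KP equations take the place of their KdV equation, and differentiation in $q$ takes the place of their dilaton equation.

\section{Classical results and set up}

\subsection{Curves on surfaces}\label{curves}
A \emph{diagram} of a curve is a representative whose only singularities are transverse double points. It is a $4$-valent ribbon graph, and we call the complementary regions \emph{faces}.

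Suppose that the lifts of a diagram to the universal cover bound no embedded disk with at most two corners. Then they are simple lines that pairwise cross at most once. It follows that the curve is essential and primitive and that the diagram is minimal (see \cite{HS1}). We will also use the following theorem.

\begin{theor}[\cite{HS2,dGS}]\label{reid}
Two minimal diagrams of a primitive curve are related by ambient isotopies and third Reidemeister moves.
\end{theor}

\subsection{Systems of arcs and curves}
Let $S$ be a compact hyperbolic surface with labeled geodesic boundary components. A \emph{system} $\Gamma$ is a finite multiset of essential arcs and of primitive non-peripheral closed curves. They are unoriented and taken up to homotopy, with endpoints free to slide along $\partial S$.

We represent them by geodesics, orthogonal to $\partial S$ in the case of arcs. Let $k(\Gamma)$ be the number of crossing pairs of lifts, modulo deck transformations and with multiplicity. Two lifts cross exactly when their ends interlace. Two lifts ending on the same lift of $\partial S$ never cross. If the arc $\alpha$ has multiplicity $n_\alpha$, we put
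\[
w(\Gamma)=\frac{q^{k(\Gamma)}}{\prod_{\text{arcs }\alpha}(q)_{n_\alpha}} .
\]
A system \emph{fills} if it crosses every essential non-peripheral simple closed curve.

Let $J=(b_1,\dots,b_n)$ be a non-empty tuple of positive integers. We call $(g,J)$ \emph{stable} if $2g-2+n>0$, and in that case we define
\[
U_g(J)=b_1\cdots b_n\sum_{[\Gamma]}\frac{w(\Gamma)}{|\mathrm{Aut}\,\Gamma|}.
\]
The sum runs over mapping class group orbits of filling systems on the surface of genus $g$ with $n$ boundary components, having $b_i$ endpoints on the $i$th one. Mapping classes preserve each boundary component, and boundary twists are trivial.

This is a power series in $q$ with non-negative coefficients. It is symmetric in the $b_i$ and vanishes if $\sum b_i$ is odd. The faces of a filling system are disks, so by Euler's formula
\begin{equation}\label{euler}
k(\Gamma)\ge2g-1+n-\tfrac12\textstyle\sum b_i .
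\end{equation}
The finite group $\mathrm{Aut}\,\Gamma$ acts freely on the ends of distinct arcs at any one boundary component. So its order is at most $\min b_i$.

\subsection{Random partitions}
Choose a partition $\lambda$ with probability $(q)_\infty q^{|\lambda|}$. For $s\in\Z$, let $H(s)$ be the probability that $s=\lambda_i-i$ for some $i\ge1$. Put $\zeta'=\#\{i:\lambda_i-i\ge s\}$ and $\zeta=\zeta'+s$. These are the sides of a Durfee rectangle, and their law is
\begin{equation}\label{durfee}
(q)_\infty\,\frac{q^{\zeta\zeta'}}{(q)_\zeta(q)_{\zeta'}}\qquad(\zeta,\zeta'\ge0,\ \zeta-\zeta'=s).
\end{equation}
The mean of $\zeta'$ is $G(s)=\sum_{s'\ge s}H(s')$. Write
\[
\Delta=z^{-1}-z,\qquad\Theta=\prod_{n\ge1}(1-q^n)(1-q^nz^2)(1-q^nz^{-2}).
\]
The one-point formula of Bloch and Okounkov \cite{BO} reads $\sum_sH(s)z^{-2s-1}=(q)_\infty^3/(\Delta\Theta)$. Hence
\begin{equation}\label{Gseries}
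\sum_{s\in\Z}G(s)z^{-2s}=\frac{(q)_\infty^3}{\Delta^2\Theta}.
\end{equation}
The classical partial fraction expansion of $1/(\Delta\Theta)$ gives
\[
H(s)=\sum_{j\ge1}(-1)^{j-1}q^{j(j+1)/2+js}\quad(s\ge0),\qquad H(s)+H(-1-s)=1.
\]
Therefore $G(-s)=G(s)+s$. Moreover $H(s)\sim q^{s+1}$ as $s\to\infty$, and for all $s$,
\begin{equation}\label{Hbound}
(1-q)\min(1,q^{s+1})\le H(s)\le\min(1,q^{s+1}).
\end{equation}
For $b\ge1$ and $r\equiv b\pmod2$ we define
\[
K(b,r)=G\Big(\frac{r-b}2\Big)-G\Big(\frac{r+b}2\Big)=\sum_{s=(r-b)/2}^{(r+b)/2-1}H(s).
\]
For the other parity we put $K(b,r)=0$. Note that $K(b,r)+K(b,-r)=b$ when $r\equiv b$.

\subsection{Maps}\label{maps}
We use the conventions of \cite{Eynard}. Give inner faces of degree $\ell$ a formal weight $t_\ell$, and put $V(x)=x^2/2-\sum t_\ell x^\ell/\ell$. Let $\langle M^{\ell_1},\dots,M^{\ell_n}\rangle_g$ be the weighted number of connected maps of genus $g$ with $n$ rooted boundary faces of degrees $\ell_i$. Extend the bracket multilinearly to polynomials in $M$.

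For a list $\Phi$ of polynomials, put $W_g(x;\Phi)=\langle(x-M)^{-1},\Phi\rangle_g$, and define $W_g(x,x;\Phi)$ similarly. Tutte's equation states that, modulo polynomials in $x$,
\begin{equation}\label{tutte}
V'(x)W_g(x;\Phi)\equiv W_{g-1}(x,x;\Phi)+\!\!\sum_{\substack{g_1+g_2=g\\ \Phi_1\sqcup\Phi_2=\Phi}}\!\!W_{g_1}(x;\Phi_1)W_{g_2}(x;\Phi_2)+\sum_{\phi\in\Phi}\phi'(x)W_g(x;\Phi\setminus\phi).
\end{equation}
The generating series of maps solves the KP hierarchy \cite{GJ}. With the notation $F_{\ell_1\dots\ell_n}=\sum_g\hbar^{2g-2+n}\langle M^{\ell_1},\dots,M^{\ell_n}\rangle_g$, its first two equations are
\begin{equation}\label{KP}
4F_{13}-3F_{22}=F_{1111}+6F_{11}^2,\qquad3F_{14}-2F_{23}=F_{1112}+6F_{11}F_{12}.
\end{equation}
Differentiating them in the $t_\ell$ inserts further boundaries.

\section{Counting filling systems}

\subsection{Set up}
We need to count crossings in three kinds of chord configurations.
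\begin{itemize}
\item[(i)] Bijections between two rows of $n$ points.
\item[(ii)] Bijections $\omega:\Z\to\Z$ with $\omega(x+m)=\omega(x)+m$ and with a given \emph{twist} $\frac1m\sum_{x=1}^m(\omega(x)-x)\in\Z$.
\item[(iii)] Periodic matchings on a periodic row of \emph{openers} and \emph{closers}, with more openers than closers per period. Each closer is joined to its own earlier opener. The remaining openers send mutually disjoint chords to $+\infty$.
\end{itemize}
In (ii) and (iii), everything is counted modulo the period. Group the points into blocks of consecutive points. In (iii), each block consists of openers only or of closers only.

The \emph{table} of a configuration records how many chords join each pair of blocks, or join a block to $+\infty$. We call its entries \emph{cells}. Let $\cro(T)$ be the number of crossing pairs of chords with no common block. This depends only on the table $T$.

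\begin{lemma}\label{tables}
We have
\[
\sum_T\frac{q^{\cro(T)}}{\prod_{\mathrm{cells}}(q)_{\mathrm{size}}}=\frac{\kappa}{\prod_{\mathrm{blocks}}(q)_{\mathrm{size}}},
\]
where $\kappa=(q)_n$ in case \textup{(i)}, $\kappa=1-q^m$ in case \textup{(ii)}, and $\kappa=1$ in case \textup{(iii)}.
\end{lemma}

\begin{proof}
Write $[n]!=(q)_n/(1-q)^n$. A configuration with table $T$ consists of a shuffle of the cells in each block, and a permutation for each cell that joins two blocks. So these configurations have crossing generating function
\[
q^{\cro(T)}\prod_{\mathrm{blocks}}[\mathrm{size}]!\Big/\prod_{\mathrm{cells}}[\mathrm{size}]!\,.
\]
It thus suffices to show that the generating function of all configurations is $\kappa(1-q)^{-N}$, where $N$ is the number of chords with two endpoints. In (i) this is the inversion formula for permutations. In (ii) it is Bott's formula for the affine symmetric group \cite{BB}.

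Case (iii) is a count of juggling patterns (compare \cite{ER}). Let $Z(\omega)$ be the generating function for the row $\omega$. It equals $1$ if $N=0$. Otherwise some opener is immediately followed by a closer. If these two are matched, delete them. If not, exchange them, which removes exactly one crossing. Hence $Z(\omega)=Z(\omega_0)+qZ(\omega_1)$, where $\omega_0$ has $N-1$ closers and $\omega_1$ has $N$. Induction on $N$ and on the power of $q$ gives $Z(\omega)=(1-q)^{-N}$.
\end{proof}

A \emph{switch graph} is a finite graph, whose edges may have free ends, in which the half-edges at each vertex are divided into two \emph{sides}. Each side is ordered from left to right as seen from the vertex. A \emph{route} is an unoriented path that passes every vertex it visits from one side to the other. It is either closed or runs between two free ends. No route is its own reverse.

Give the edges multiplicities $n_e$, with the same total $n_v$ on both sides of each vertex $v$. A \emph{family} is a multiset of open routes and primitive closed routes that uses each edge $n_e$ times. Two strands of a family \emph{cross} if they meet, follow a common path (possibly a single vertex) and part, with the same strand leaving to the left at both ends of the common path. Let $c$ be the number of crossings.

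The proof of the next lemma refines words letter by letter, in the spirit of \cite{Bedard,GR}. A related encoding gives the upper bounds in \cite{Parlier}.

\begin{lemma}\label{switch}
If $n_\rho$ denotes the multiplicity of an open route $\rho$, then
\[
\sum_{\mathrm{families}}\frac{q^{c}}{\prod_\rho(q)_{n_\rho}}=\frac{\prod_v(q)_{n_v}}{\prod_e(q)_{n_e}}.
\]
\end{lemma}

\begin{proof}
A family determines a table of type (i) at each vertex, whose blocks are the half-edges. Given these tables, form a new switch graph. Its vertices are the old edges. Its edges are the non-zero cells, together with a free-ended edge of multiplicity $n_e$ for each free end of an old edge $e$. The sides inherit their orders.

Families with the given tables correspond to families on the new graph. Under this correspondence $c$ decreases by $\sum\cro(T)$, which counts the crossings whose common path is a single vertex. So the left side for the old graph is the sum, over all tables, of $q^{\sum\cro(T)}$ times the left side for the new graph. By Lemma \ref{tables}(i), the right side satisfies the same relation.

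Iterate this. After $r$ steps, two half-edges on one side of a vertex yield two strands of some family that travel together for $r$ edges and then part. A pair of positions cannot recur on such a stretch, so $r$ is bounded in terms of $\sum n_e$. Eventually, then, the graph is a union of cycles and paths, each of constant multiplicity $n$. Both sides equal $1$ for a cycle and $1/(q)_n$ for a path.
\end{proof}

\subsection{Cutting along a curve}
Let $\delta$ be a simple closed geodesic in the interior of $S$. Discarding the copies of $\delta$ in a system and cutting along $\delta$ gives its \emph{restriction} to $S\setminus\delta$.

\begin{prp}\label{glue}
Let $\Gamma'$ be a system on $S\setminus\delta$ with $m\ge1$ endpoints on each side of $\delta$. The systems that restrict to $\Gamma'$ fall into classes indexed by a twist $t\in\Z$, and the Dehn twist about $\delta$ shifts $t$ by $\pm m$. In each class, $\sum w(\Gamma)=w(\Gamma')$.
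\end{prp}

\begin{proof}
On each side of a lift of $\delta$, the endpoints of $\Gamma'$ form a periodic row, and parallel arcs form blocks. A system $\Gamma$ determines a table $T$ of type (ii). We let $t$ be its twist.

Form a switch graph with one vertex for each distinct arc of $\Gamma'$, one edge for each non-zero cell of $T$, and one free-ended edge for each end of such an arc on $\partial S$. A geodesic that crosses $\delta$ is determined by the sequence of lifts of $\delta$ and $\partial S$ that it meets, and every sequence without backtracking occurs. So $\Gamma$ amounts to $T$, a family on this graph, and a number $j\ge0$ of copies of $\delta$.

Consider two crossing lifts, neither of which is a lift of $\delta$. If they cross no common lift of $\delta$, they are counted by $k(\Gamma')$. If they do but share no arc, they are counted by $\cro(T)$. Otherwise they are counted by $c$. Thus
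\[
k(\Gamma)=k(\Gamma')+\cro(T)+c+jm.
\]
Sum over families using Lemma \ref{switch}, then over $T$ using Lemma \ref{tables}(ii), and then over $j$. The factors $1-q^m$ cancel. Each arc $\alpha$ of $\Gamma'$ receives a factor $(q)_{n_\alpha}$ as a vertex and a factor $1/(q)_{n_\alpha}$ for each of its two ends. The result is $w(\Gamma')$.
\end{proof}

\subsection{Pairs of pants}
In a pair of pants $P$, let $n_{ij}$ be the multiplicity of the \emph{seam} between the cuffs $i\ne j$, that is, of the simple arc joining them.

\begin{prp}\label{pants}
Let $b_1,b_2,b_3\ge1$ have even sum. The systems on $P$ with $b_i$ endpoints on cuff $i$ have total weight $(q)_\infty^{-3}$. For the probability measure proportional to $w$,
\begin{align*}
\mathbb E[b_1-n_{12}-n_{13}]&=2K(b_1,b_2+b_3),\\
\mathbb E[b_1-n_{13}]&=K(b_1,b_3+b_2)+K(b_1,b_3-b_2).
\end{align*}
\end{prp}

\begin{proof}
Each lift of a cuff cuts off a positively oriented interval $B=(B^-,B^+)$ of the circle at infinity. We regard an endpoint on that lift as a point of $B$. Choose signs $\epsilon_1,\epsilon_2,\epsilon_3$. Divide $P$ into two spiraling ideal triangles whose three edges join distinct cuffs, and whose vertices at cuff $i$ are the points $B^{\epsilon_i}$.

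A lift of a component turns around one vertex in each triangle that it crosses. It makes a \emph{zigzag} at an edge $pp'$ if it turns around $p$ on one side and around $p'$ on the other. Every component has a zigzag. The two triangles at $pp'$ divide the circle into four intervals. Let $\zeta$ count the zigzags joining the two intervals that begin at $p$ and $p'$. Let $\zeta'$ count those joining the two intervals that end there.

The zigzags cut a lift into \emph{passages}, each turning around a single vertex. To describe them, take $\epsilon_i=+$; the other sign is the mirror image. Put the vertex at $\infty$ in the upper half-plane and the cuff on the imaginary axis. The edges at this vertex are vertical lines over points $\dots<x_0<x_1<\dots<0$. Read from left to right, a passage starts with a zigzag in $(x_{l-1},x_l)\times(x_{l+1},\infty)$. It either runs into the cuff, or ends with a zigzag in $(-\infty,x_{j-1})\times(x_j,x_{j+1})$ for some $j>l$.

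So the passages at cuff $i$ form a table of type (iii). Each $x_l$ carries a block of $\zeta$ closers followed by a block of $\zeta'$ openers. The excess of openers per period is $b_i$. Solving the three resulting linear equations, we find that at the edge between cuffs $2$ and $3$,
\begin{equation}\label{shear}
\zeta-\zeta'=\tfrac12(\epsilon_1b_1-\epsilon_2b_2-\epsilon_3b_3),
\end{equation}
and similarly at the other edges.

A system amounts to the six zigzag counts, the three tables, and a family on the switch graph whose vertices are the six kinds of zigzags and whose edges are the cells. Two crossing lifts share an edge of the triangulation, and there are three cases.
\begin{itemize}
\item They share no turn. Then they make opposite zigzags at one edge, which gives $\zeta\zeta'$ crossings per edge.
\item They share a turn but no zigzag. Then they are counted by $\cro$ of one table.
\item They share a zigzag. Then they are counted by $c$.
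\end{itemize}
Each kind of zigzag is one vertex of the graph and is a block in two tables. By Lemmas \ref{switch} and \ref{tables}(iii), the systems with given zigzag counts therefore have total weight
\[
\prod_{\text{three edges}}\frac{q^{\zeta\zeta'}}{(q)_\zeta(q)_{\zeta'}}.
\]
By \eqref{durfee}, the total weight of all systems is $(q)_\infty^{-3}$, and $\mathbb E\zeta'=G(\zeta-\zeta')$ at each edge.

Now take lifts $X,Y$ of cuffs $2,3$ joined by a lift of their seam, and the lifts $B,B'$ of cuff $1$ on its two sides. The circle consists of intervals $B,I_1,X,I_2,B',I_3,Y,I_4$ in this order. Write $[I\times I']$ for the number of lifts joining $I$ to $I'$.

For $\epsilon_2=\epsilon_3=-$, the count $\zeta'$ is $[I_1\times I_3]$ if $\epsilon_1=+$. It is $[(B\cup I_1)\times(B'\cup I_3)]$ if $\epsilon_1=-$. By \eqref{shear}, the difference
\[
[B\times B']+[B\times I_3]+[I_1\times B']
\]
has mean $K(b_1,b_2+b_3)$. By reflection symmetry, so does $[B\times B']+[B\times I_2]+[I_4\times B']$. The sum of the two is
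\[
[B\times(I_2\cup B'\cup I_3)]+[B'\times(I_4\cup B\cup I_1)].
\]
This counts the arcs that leave cuff $1$ and first cross the seam between cuffs $2$ and $3$, from either side. It equals $b_1-n_{12}-n_{13}$, which proves the first formula.

Apply the first formula at all three cuffs and solve. With $\sigma=(b_1+b_2+b_3)/2$, we get
\[
\mathbb E\,n_{13}=\sigma-b_2+G(\sigma)+G(\sigma-b_2)-G(\sigma-b_1)-G(\sigma-b_3).
\]
The second formula follows from this and $G(-s)=G(s)+s$.
\end{proof}

\subsection{The recursion}
Put $U_0(u,v)=u\delta_{uv}$, and
\[
Q(u,v)=U_{g-1}(u,v,J)+\sum U_{g_1}(u,J_1)\,U_{g_2}(v,J_2).
\]
Here and below, such sums run over $g_1+g_2=g$ and $J_1\sqcup J_2=J$ with both factors stable.

\begin{prp}\label{recursion}
We have $U_0(b_1,b_2,b_3)=b_1b_2b_3(q)_\infty^{-3}$ when $\sum b_i$ is even. In all other stable cases,
\begin{multline}\label{rec}
(q)_\infty^3\,U_g(b,J)=\sum_{u,v\ge1}K(b,u+v)\,Q(u,v)\\
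+\sum_{b_j\in J}b_j\sum_{u\ge1}\big(K(b,u+b_j)+K(b,u-b_j)\big)\,U_g(u,J\setminus b_j).
\end{multline}
\end{prp}

\begin{proof}
The first claim is in Proposition \ref{pants}. For the second we follow \cite{Mir1}. Start at an endpoint on the first boundary component $\partial_1$. Follow the arc until it first meets itself or $\partial S$. This segment lies in a unique embedded pair of pants $P$ with geodesic cuffs, one of which is $\partial_1$. It is the only such pair of pants in which the initial piece of the arc is not a seam ending on an interior cuff. Let $\mathrm{gap}(P)$ be the number of endpoints assigned to $P$. Then $\sum_P\mathrm{gap}(P)=b$.

Suppose that $\mathrm{gap}(P)>0$. We claim that $\Gamma$ fills $S$ if and only if it crosses the interior cuffs of $P$ and its restriction fills $S\setminus P$. These conditions are clearly necessary. If they hold, an essential non-peripheral simple closed geodesic that does not cross $\Gamma$ must cross $P$. It does so in an essential simple arc with ends on interior cuffs. Cutting $P$ along this arc leaves $\partial_1$ in an annulus. All arcs from $\partial_1$ in this annulus are seams to interior cuffs, contradicting $\mathrm{gap}(P)>0$.

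Now sum $\mathrm{gap}(P)\,w(\Gamma)$ over orbits of pairs $(\Gamma,P)$, dividing by the orders of the stabilizers. By Proposition \ref{glue}, an interior cuff crossed $u$ times contributes $u$ twists modulo Dehn twists, and the weights factor. The sum over systems in $P$ is given by Proposition \ref{pants}. If $P$ has two interior cuffs, we use the first formula there, with a factor $\frac12$ for ordering the cuffs. If $P$ contains a second boundary component of $S$, we use the second formula. This gives \eqref{rec}.
\end{proof}

By \eqref{Hbound} and induction, $U_g(J)$ is finite for $0<q<1$ and grows at most polynomially in $J$. It is positive when $\sum b_i$ is even. Put $\D=q\frac d{dq}$ and
\[
c_j=\frac{(-1)^j}4\Big((j-1)q^{j(j-1)/2}+(j+1)q^{j(j+1)/2}\Big).
\]

\begin{prp}\label{identities}
Whenever the left side is stable,
\begin{align}
\D U_g(J)&=\sum_{j\ge1}c_j\,U_g(2j,J),\label{der}\\
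4U_g(1,3,J)-3U_g(2,2,J)&=U_{g-1}(1,1,1,1,J)+6\sum U_{g_1}(1,1,J_1)U_{g_2}(1,1,J_2),\label{kp1}\\
3U_g(1,4,J)-2U_g(2,3,J)&=U_{g-1}(1,1,1,2,J)+6\sum U_{g_1}(1,1,J_1)U_{g_2}(1,2,J_2).\label{kp2}
\end{align}
\end{prp}

\begin{proof}
Write $x=z+1/z$, and define polynomials $T_b$ by $T_b(x)=z^b+z^{-b}$. In Section \ref{maps}, take the potential of \cite{JKMS}, given by
\[
V'=\sum_{i\ge0}(-1)^iq^{i(i+1)/2}\,T_{2i+1}=x+O(q).
\]
At each order in $q$ this is a polynomial. We claim that $U_g(b_1,\dots,b_n)$ equals $\widetilde U_g(b_1,\dots,b_n)=\langle T_{b_1},\dots,T_{b_n}\rangle_g$.

The series $\sum_{i\ge0}(-1)^iq^{i(i+1)/2}z^{2i+1}=1/x+O(x^{-3})$ solves \eqref{tutte} for $g=0$ and $\Phi=\emptyset$. By uniqueness it is $W_0(x)$. Jacobi's triple product gives $V'-2W_0=\Delta\Theta$. The universal formula for cylinders \cite[Chapter 3]{Eynard} gives $\widetilde U_0(u,v)=u\delta_{uv}$. We also have
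\[
\frac{\Delta}{x-M}=1+\sum_{b\ge1}z^b\,T_b(M),\qquad T_b'(x)=\frac{b(z^{-b}-z^b)}{\Delta}.
\]
Apply \eqref{tutte} to $\Phi=(T_{b_j})_{b_j\in J}$. Move the terms with a disk factor to the left, and combine the terms with a cylinder factor with the last sum. Except in the case of a pair of pants, we get
\[
\Delta^2\Theta\sum_{b\ge1}\widetilde U_g(b,J)z^b=\sum_{u,v}\widetilde Q(u,v)z^{u+v}+\sum_{b_j\in J}b_j(z^{b_j}+z^{-b_j})\sum_u\widetilde U_g(u,J\setminus b_j)z^u+\Delta^2R,
\]
where $R$ is a polynomial in $x$ at each order in $q$. Divide by $\Delta^2\Theta$, and subtract the coefficient of $z^{-b}$ from that of $z^b$. This removes $R/\Theta$, which is symmetric under $z\mapsto1/z$. By \eqref{Gseries}, what remains is \eqref{rec}.

For a pair of pants the right side is instead $b_2b_3(z^{b_2-b_3}+z^{b_3-b_2})+\Delta^2R$. The identity $K(b,r)+K(b,-r)=b$ then gives $\widetilde U_0(b,b_2,b_3)=bb_2b_3(q)_\infty^{-3}$. The claim follows by induction.

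Up to a constant,
\[
V=\sum_{j\ge1}(-1)^{j-1}\frac{q^{j(j-1)/2}+q^{j(j+1)/2}}{2j}\,T_{2j}.
\]
Applying $\D$ to a bracket inserts $-\D V=\sum c_jT_{2j}$, which proves \eqref{der}. For \eqref{kp1} and \eqref{kp2}, substitute $M^2=T_2+2$, $M^3=T_3+3T_1$ and $M^4=T_4+4T_2+6$ in \eqref{KP}. The extra terms on the left cancel the terms on the right that contain the cylinder $\widetilde U_0(1,1)=1$.
\end{proof}

\section{Estimating $U_g$ in large genus}

In this section, all estimates are uniform for $q$ in compact subsets of $(0,1)$. The letter $C$ denotes constants that may depend on the compact set, but not on $g$.

\subsection{Comparisons}
Let $X_g(n,o)$ be the value of $U_g$ at the tuple with $o$ entries equal to $1$ and $n-o$ entries equal to $2$. Here $o$ is even.

\begin{lemma}\label{compare}
The following hold, with $C$ independent of $J$, $n$ and $o$:
\begin{align}
U_g(b',J)\le U_g(b,J)&\le Cq^{-b/2}U_g(b',J)&&(b\ge b',\ b\equiv b'\bmod2),\label{c1}\\
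X_g(n,o)&\le CX_g(n,o+2)&&(o+2\le n),\label{c2}\\
X_g(n,o)&\le Cg^{-1}X_g(n+1,o)&&(g\ge1),\label{c3}\\
X_{g-1}(n+2,o+2)&\le CX_g(n,o)&&(o\ge2).\label{c4}
\end{align}
Moreover, for $o_1,o_2\ge2$,
\begin{equation}\label{c5}
\sum_{g_1+g_2=g}X_{g_1}(n_1,o_1)X_{g_2}(n_2,o_2)\le CX_g(n_1+n_2-2,o_1+o_2-2).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Hbound}, $K(b',r)\le K(b,r)\le Cq^{-b/2}K(b',r)$ for all $r$. So \eqref{c1} follows from Proposition \ref{recursion}. Every term on the right of \eqref{kp1} is non-negative, and $U_g(1,3,J)\le CU_g(1,1,J)$. This gives \eqref{c2}, \eqref{c4} and \eqref{c5}. Finally, \eqref{euler}, \eqref{der} and \eqref{c1} give
\[
(2g-1)X_g(n,o)\le\D X_g(n,o)\le CX_g(n+1,o).\qedhere
\]
\end{proof}

Put $\sigma_b=q^{-b/2}-q^{b/2}$ and $Y_g(n,o)=X_g(n,o)/(\sigma_1^o\sigma_2^{n-o})$.

\begin{prp}\label{sinh}
Fix a tuple $(b,J)=(b_1,\dots,b_n)$ with even sum and with $o\ge2$ odd entries. Then, as $g\to\infty$,
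\[
U_g(b_1,\dots,b_n)\sim\sigma_{b_1}\cdots\sigma_{b_n}\,Y_g(n,o).
\]
Moreover, the terms occurring in \eqref{rec} satisfy
\begin{equation}\label{smallterms}
Q(u,v)\le\varepsilon_g\,q^{-(u+v)/2}X_g(n,o),\qquad U_g(u,J\setminus b_j)\le\varepsilon_g\,q^{-u/2}X_g(n,o),
\end{equation}
where, for any $1\le h_0\le g/2$ and with $C$ depending on the tuple,
\[
\varepsilon_g=\frac C{h_0}+\sum_{h=1}^{h_0}\Big(\frac C{g^2}\Big)^hX_h(1,0).
\]
\end{prp}

\begin{proof}
We start with \eqref{smallterms}. By \eqref{c1}, we may assume that all entries are $1$ or $2$.

The term $U_g(u,J\setminus b_j)$ is $X_g(n-1,o')$ with $o'\le o$. The term $U_{g-1}(u,v,J)$ is $X_{g-1}(n+1,o')$ with $o'\le o+2$. Both are at most $Cg^{-1}X_g(n,o)$, by \eqref{c2}--\eqref{c4}.

A product in $Q$ has the form $X_{g_1}(n_1,o_1)X_{g_2}(n_2,o_2)$ with $n_1+n_2=n+1$. Either $o_1+o_2=o$, or $o_1+o_2=o+2$ and $o_1,o_2\ge2$.

Suppose first that $n_1,n_2\ge2$. If some $o_i$ is zero, raise it to $2$ by \eqref{c2}. Apply \eqref{c3} to the factor of larger genus, and then apply \eqref{c5} and \eqref{c2}. These products sum to at most $Cg^{-1}X_g(n,o)$.

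The remaining products are $X_{g-h}(n,o)X_h(1,0)$ with $h\ge1$. Since $X_h(1,0)\le Ch^{-1}X_h(2,2)$, those with $h>h_0$ sum to at most $Ch_0^{-1}X_g(n,o)$, by \eqref{c5}. For $h\le h_0$, repeated use of \eqref{c2}--\eqref{c4} gives $X_{g-h}(n,o)\le(C/g^2)^hX_g(n,o)$. This proves \eqref{smallterms}.

If $h_0\to\infty$ slowly enough, then $\varepsilon_g\to0$. So any bounded range of $u,v$ contributes a vanishing proportion of \eqref{rec}. For $b'\equiv b$ we have $K(b,r)/K(b',r)\to\sigma_b/\sigma_{b'}$ as $r\to\infty$. Hence $U_g(b,J)/U_g(b',J)\to\sigma_b/\sigma_{b'}$. Apply this to each entry in turn.
\end{proof}

Now define
\[
Z_g=U_g(1,1,2),\qquad a(q)=\frac{(1-q)(q)_\infty^3}{4q}=-\D A(q).
\]

\begin{prp}\label{pde}
As $g\to\infty$, we have $\D U_g(1,1)\sim aZ_g/\sigma_2$, and
\begin{align}
Z_g&=(1+o(1))\,a^{-2}\D^2Z_{g-1}+O\Big(\sum_{h=1}^{g-1}Z_hZ_{g-h}\Big),\label{star}\\
Z_g&\ge\big(\tfrac34-o(1)\big)\,a^{-2}\D^2Z_{g-1}.\label{star2}
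\end{align}
\end{prp}

\begin{proof}
Pairing $j$ with $-j$ shows that
\[
4\sum_{j\ge1}c_j\sigma_{2j}=\sum_{j\in\Z}(-1)^j\Big((j-1)q^{j(j-3)/2}+(j+1)q^{j(j-1)/2}\Big).
\]
We have $\sum_{\Z}(-1)^jq^{j(j-1)/2}=0$, and Jacobi's identity gives $\sum_{\Z}(-1)^jjq^{j(j-1)/2}=-(q)_\infty^3$. After shifting $j$ by one in the first term, the sum above becomes $(q^{-1}-1)(q)_\infty^3$. So $\sum c_j\sigma_{2j}=a$.

The first claim now follows from \eqref{der} and Proposition \ref{sinh}, with \eqref{c1} providing domination. Applying \eqref{der} twice gives in the same way
\begin{equation}\label{second}
\D^2Z_{g-1}\sim a^2\sigma_1^2\sigma_2\,Y_{g-1}(5,2).
\end{equation}
The terms containing $\D c_j$ are negligible here, by \eqref{c3}.

One checks that $4\sigma_1\sigma_3-3\sigma_2^2=\sigma_1^4$ and $3\sigma_1\sigma_4-2\sigma_2\sigma_3=\sigma_1^3\sigma_2$. We use \eqref{kp2} in genus $g$ with $J=(1)$, then \eqref{kp2} in genus $g-1$ with $J=(1,1,1)$, and then \eqref{kp1} in genus $g-1$ with $J=(1,1,2)$. By Proposition \ref{sinh}, these give
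\begin{align*}
(1+o(1))\,Y_g(3,2)&=Y_{g-1}(5,4)+E_1,\\
(1+o(1))\,Y_{g-1}(5,4)&=Y_{g-2}(7,6)+E_2,\\
(4\sigma_1\sigma_3+o(1))\,Y_{g-1}(5,4)&=3\sigma_2^2\,Y_{g-1}(5,2)+\sigma_1^4\,Y_{g-2}(7,6)+E_3,
\end{align*}
where the $E_i\ge0$ are the quadratic terms. Since $\sigma_1\sigma_3\le\sigma_2^2$, the first and third lines and \eqref{second} imply \eqref{star2}.

Eliminating $Y_{g-2}(7,6)$ and $Y_{g-1}(5,4)$ gives
\[
(1+o(1))Y_g(3,2)=Y_{g-1}(5,2)+O(E_1+E_2+E_3).
\]
In $E_1$ the two factors have $2$ and $3$ entries, and total genus $g$. In $E_2$ and $E_3$ they have $2$ and $5$, or $3$ and $4$ entries, and total genus $g-1$. By Lemma \ref{compare}, a factor of genus $h$ with $2,3,4,5$ entries is at most a constant times
\[
Z_h/h,\qquad Z_h,\qquad Z_{h+1}/(h+1),\qquad Z_{h+1},
\]
respectively. So $E_i=O\big(Z_g/g+\sum_{h=1}^{g-1}Z_hZ_{g-h}\big)$, and \eqref{star} follows.
\end{proof}

\subsection{The growth rate}
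Write $q=e^{-\beta}$ and $\theta(q)=a(q)/A(q)$. As $q\to0$, we have $A\sim1/(4q)$ and $\theta(q)\to1$. As $q\to1$, the classical estimate $(q)_\infty\sim\sqrt{2\pi/\beta}\,e^{-\pi^2/6\beta}$ gives
\begin{equation}\label{qto1}
-\log A(q)=\frac{\pi^2}{2\beta}+O\Big(\log\frac1\beta\Big),\qquad\theta(q)\sim\frac{\pi^2}{2\beta^2}.
\end{equation}

\begin{theor}\label{growth}
For every $0<q<1$, both $Z_g$ and $U_g(1,1)$ are equal to $(2g)!\,A(q)^{-2g}e^{o(g)}$.
\end{theor}

\begin{proof}
Put $\phi_g=\frac1{2g}\log(Z_g/(2g)!)$ and $\phi=-\log A$. Note that $\D\phi=\theta$. The function $\phi_g$ is convex in $\log q$, because $Z_g$ has non-negative coefficients.

\emph{Step 1: the upper bound.} Fix $0<q_0<q_1<1$ and put $B(q)=A(q)-A(q_1)$. Let $v_g$ be the supremum of $Z_gB^{2g}/(2g)!$ on $[q_0,q_1)$.

For $q$ in this interval, choose $\tau>0$ with $B(qe^\tau)=(1-1/g)B(q)$. Then $\tau\sim B/(ga)$ uniformly. Since $k^2\le(2/e\tau)^2e^{\tau k}$ for all $k\ge0$,
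\[
\D^2Z_{g-1}(q)\le\Big(\frac2{e\tau}\Big)^2Z_{g-1}(qe^\tau)\le(1+o(1))\,a^2v_{g-1}(2g)!\,B^{-2g}.
\]
So \eqref{star} yields
\[
v_g\le(1+o(1))v_{g-1}+C\sum_{h=1}^{g-1}\binom{2g}{2h}^{-1}v_hv_{g-h}.
\]
Comparison with the Catalan recursion shows that $v_h\le C_1^h$ for some $C_1\ge1$.

Suppose that $\lambda=\limsup v_g^{1/g}>1$. Choose $\eta>0$ with $C_1\eta^2<1/4$. As $\binom{2g}{2h}\ge(g/h)^{2h}$, the terms with $\min(h,g-h)\le\eta g$ sum to $o(\max_{h<g}v_h)$. In the other terms the binomial coefficient is exponentially large, so they sum to $O(\lambda_1^g)$ for some $1<\lambda_1<\lambda$. Thus $v_g\le(1+o(1))\max_{h<g}v_h+O(\lambda_1^g)$. This forces $\lambda\le\lambda_1$, a contradiction. Letting $q_1\to1$, we obtain
\begin{equation}\label{upper}
\phi_g\le\phi+o(1),\quad\text{locally uniformly in }q.
\end{equation}

\emph{Step 2: $q$ close to $1$.} For $q\ge1/2$, \eqref{Hbound} shows that $K$ is at least $1-q$ times its value at $q=1/2$. Induction in Proposition \ref{recursion} gives
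\[
Z_g(q)\ge\big(c(1-q)(q)_\infty^{-3}\big)^{2g+1}Z_g(1/2)
\]
for an absolute constant $c>0$. Also $Z_g(1/2)\ge C^{-g}(2g)!$, by \eqref{star2} and \eqref{euler}. Hence $\liminf\phi_g\ge\pi^2/2\beta-O(\log(1/\beta))$.

By convexity, $\D\phi_g$ at $\beta$ is at least the secant slope between $\beta+\beta^{3/2}$ and $\beta$. Using \eqref{upper} and \eqref{qto1}, we get
\begin{equation}\label{anchor}
\liminf_{g\to\infty}\D\phi_g(q)\ge(1-\eta(q))\,\theta(q),\qquad\text{where }\eta(q)\to0\text{ as }q\to1.
\end{equation}
Let $I=(q_*,1)$ be the largest open interval ending at $1$ on which $\liminf\D\phi_g\ge\theta/2$. It is non-empty by \eqref{anchor}.

\emph{Step 3: on $I$ the equation is linear.} The functions $\D\phi_g$ are increasing and $\theta$ is continuous. So on a compact subset of $I$ we have $\D\phi_g\ge0.49\,\theta$ for all large $g$. By Cauchy--Schwarz, $\D^2Z_g\ge(\D Z_g)^2/Z_g$. Therefore \eqref{star2} gives
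\begin{equation}\label{ratio}
Z_g\ge\tfrac16(2g/A)^2Z_{g-1}.
\end{equation}
With \eqref{upper}, this implies $Z_hZ_{g-h}\le C\,7^h\binom{2g}{2h}^{-1}Z_g$ for $h\le g/2$. We have $\binom{2g}{2h}\ge\binom{4h}{2h}\ge16^h/(4h+1)$. So by dominated convergence, the quadratic term in \eqref{star} is $o(Z_g)$.

Use $s=-A(q)<0$ as the variable, so that $d/ds=a^{-1}\D$. By \eqref{euler}, $\D Z_g=O(\D^2Z_g/g)$. Thus
\begin{equation}\label{linear}
Z_g''\sim Z_{g+1}\quad\text{locally uniformly on }I.
\end{equation}
Define $d_g(s)$ by $Z_g(s)=(2g)!\,|s|^{-2g}e^{-d_g(s)}$. By \eqref{upper}, $d_g\ge-o(g)$. By \eqref{linear}, \eqref{anchor} and Cauchy--Schwarz, the upper limit of $d_g(s')/g$ as $g\to\infty$ tends to $0$ as $s'\to0$.

\emph{Step 4: the lower bound on $I$.} Fix $s$ in $I$ and a small $\delta>0$. Let $s'=\rho s$, where $\rho>0$ will be small. For $j$ large and all $n\ge j$, we have $Z_n''\le(1+\rho^2)Z_{n+1}$ and $Z_n'\le Z_{n+1}$ on $[s,s']$. Iterating Taylor's formula gives
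\[
Z_j(s')\le C\sum_{n\ge j}n(1+\rho^2)^n\frac{(s'-s)^{2n-2j}}{(2n-2j)!}\,Z_n(s).
\]
Here each term of odd order has been absorbed in the next term, using the factor $Cn$. The integral remainder tends to zero by \eqref{upper}, because $(s'-u)/|u|\le1-\rho$ for $u\in[s,s']$ and $(1+\rho^2)(1-\rho)^2<1$.

Divide by $(2j)!\,|s'|^{-2j}$ and write $t=\rho n/j$. Using $\binom{2n}{2j}\le(en/j)^{2j}$, we get
\begin{align*}
e^{-d_j(s')}&\le C\sum_{n\ge j}n(1+\rho^2)^n\binom{2n}{2j}\rho^{2j}(1-\rho)^{2n-2j}e^{-d_n(s)}\\
&\le C\sum_{n\ge j}n\exp\Big(-2j(t-1-\log t)+\rho j(t+2)-d_n(s)\Big).
\end{align*}
For small $\rho$ and large $j$, the terms with $|t-1|>\delta$ sum to at most $e^{-c(\delta)j}$, where $c(\delta)>0$ does not depend on $\rho$. By Step 3, we can take $\rho$ so small that this is less than half of the left side. Decreasing $\rho$ further if needed, we find for each large $j$ an $n$ with $|t-1|\le\delta$ and $d_n(s)\le\delta n$.

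So for each large $g$ there is such an $n$ in $[(1-3\delta)g,g]$. By \eqref{ratio}, $d_g(s)\le d_n(s)+(g-n)\log6$. As $\delta$ is arbitrary, $d_g(s)=o(g)$. That is, $\phi_g\to\phi$ on $I$.

\emph{Step 5: $I=(0,1)$.} Suppose that $q_*>0$. By convexity, $\D\phi_g\to\theta$ on $I$. Using tangent lines at points of $I$ close to $q_*$, we get $\liminf\phi_g(q)\ge\phi(q)-O(\delta^2)$ for $q_*e^{-\delta}\le q\le q_*$. Now take the secant from $qe^{-\delta}$ to $q$ and apply \eqref{upper}. This gives $\liminf\D\phi_g(q)\ge\theta(q)-O(\delta)$. For small $\delta$, this contradicts the maximality of $I$.

This proves the theorem for $Z_g$. By \eqref{c3}, $U_g(1,1)\le CZ_g$. By Proposition \ref{pde}, $Z_g\le C\,\D U_g(1,1)$, and this is at most a constant times the value of $U_g(1,1)$ at any fixed $q'>q$. The claim for $U_g(1,1)$ follows from the continuity of $A$.
\end{proof}

\section{The main theorem}

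Since $qA(q)<1/4$ and $qA(q)\to1/4$ as $q\to0$, we have $f(1)=\log4$. The function $f$ is an infimum of increasing linear functions. So it is concave, non-decreasing and continuous on $[1,\infty)$.

\subsection{Counting orbits from above}
A curve with between $1$ and $k$ self-intersections fills a connected subsurface, of genus $h$ and with $b\ge0$ boundary components. Here $h$ is its minimal genus, and
\begin{equation}\label{range}
2h+b\le\min(k+2,2g).
\end{equation}
Let $N_{g;h,b}$ be the number of orbits of such curves with given $h$ and $b$. Let $S(b,r)$ be the Stirling number of the second kind. As in \cite{CFP}, we separate the curve from the way its subsurface is embedded.

\begin{prp}\label{above}
Fix $0<q<1$. There is a constant $C$ such that, for some $g'\le h+b/2$,
\[
N_{g;h,b}\le k\,C^{b+1}q^{-k}Z_{g'}(q)\sum_{r=1}^b\frac{S(b,r)}{b!}\binom{g+r-1}{r-1}.
\]
For $b=0$ the sum is to be read as $1$.
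\end{prp}

\begin{proof}
Let $F$ be the number of orbits of filling curves with between $1$ and $k$ self-intersections on the surface of genus $h$ with $b$ labeled boundary components. The symmetry group of such a curve, boundary permutations allowed, is a finite group of isometries of a suitable metric. It acts freely on the at most $4k$ half-branches at the crossings. So each unlabeled orbit has at least $b!/4k$ labelings.

An embedding into $\Sigma_g$ is specified by a partition of the boundary components into $r$ parts, and by a distribution of the remaining genus among these parts. It therefore suffices to show that $F\le C^{b+1}q^{-k}Z_{g'}$.

Assume that $b\ge1$, and take a minimal diagram of the curve. The $i$th boundary component lies in an annular face. Choose an edge of this face, and make a new hole just across that edge. Let $\delta_i$ be the simple closed curve that encloses the $i$th boundary component and the new hole.

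The short arc between these two boundary components crosses the curve once. By parity, $\delta_i$ cannot be made disjoint from the curve, so their intersection number is $2$. Cutting along the $\delta_i$ gives $b$ pairs of pants, each with one simple arc. It also gives a filling system on a surface of genus $h$, with two endpoints on each of $b$ boundary components. Capping the new holes recovers the original orbit. All stabilizers involved have order at most $2$, so Proposition \ref{glue} gives
\[
Fq^k\le2(1-q)^{-b}X_h(b,0).
\]
For $b=0$, make two holes on the two sides of any edge. This gives the same bound as for $b=1$.

Finally, \eqref{c2}--\eqref{c4} give $X_h(b,0)\le C^bZ_{g'}$, with $g'=h+\lfloor b/2\rfloor-1$ if $b\ge2$, and $g'=h$ if $b=1$.
\end{proof}

For any $\Lambda\ge1$, the generating function $(e^x-1)^r/r!$ of the Stirling numbers shows that $S(b,r)/b!\le\Lambda^{-b}e^{\Lambda r}/r!$. Also
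\[
\sum_{r\ge0}\binom{g+r}r\frac{y^r}{r!}=e^y\sum_{i\ge0}\binom gi\frac{y^i}{i!}\le e^{y+2\sqrt{gy}}.
\]
Hence, for any fixed $q$ and $\Lambda$,
\begin{equation}\label{above2}
N_{g;h,b}\le k\,(C/\Lambda)^b\,e^{O(\sqrt g)}\,q^{-k}Z_{g'}(q),
\end{equation}
where $C$ does not depend on $\Lambda$.

\subsection{Counting orbits from below}
Fix $0<q<1$. The systems counted by $U_g(1,1)$ consist of one arc and some closed curves, and they have no automorphisms. Choose an orbit of them with probability proportional to $q^{k(\Gamma)}$.

\begin{lemma}\label{components}
As $g\to\infty$, $k(\Gamma)/2g\to\theta(q)$ in probability. The expected number of distinct closed components of $\Gamma$ is $O(g^{5/6})$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{growth} at values near $q$. By Chernoff's bound and convexity, we get the first claim and $\mathbb E\,k(\Gamma)=O(g)$. Proposition \ref{pde} then gives $Z_g=O(g\,U_g(1,1))$. Theorem \ref{growth} also gives $X_h(1,0)\le(Ch)^{2h}$. So in \eqref{smallterms} we may take $h_0=\lfloor\sqrt g\rfloor$ and $\varepsilon_g=O(g^{-1/2})$.

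Let $\gamma$ be a closed component that passes through crossings at most $R$ times. Remove a small disk centered on $\gamma$. This turns $\gamma$ into an arc, and gives a system with endpoint numbers $(2,1,1)$ whose weight is at least $w(\Gamma)$. Capping the disk recovers the orbit of $(\Gamma,\gamma)$.

The new system fills. Indeed, an essential non-peripheral simple closed curve either stays so after capping, or separates the two old boundary components and so crosses the old arc.

Consider the pair of pants assigned to an end of the new arc in the proof of Proposition \ref{recursion}. Each of its interior cuffs is homotopic to a loop that runs at most twice along that arc and at most once around the new boundary. So it is crossed $O(R)$ times. The total weight of these systems is therefore bounded by the terms of \eqref{rec} for $U_g(2,1,1)$ with $u,v=O(R)$. By \eqref{Hbound} and \eqref{smallterms}, this is $O(R^2\varepsilon_gZ_g)$.

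Thus the expected number of such components $\gamma$ is $O(R^2g^{1/2})$. There are at most $2k(\Gamma)/R$ other components. Take $R=g^{1/6}$.
\end{proof}

\begin{lemma}\label{close}
Let $\mathcal F$ be a set of orbits of systems counted by $U_{g'}(1,1)$. Assume that each has at most $k$ crossings and at most $c$ closed components, none of them repeated. If $g\ge g'+5c+4$, then
\[
N_g(k)\ge|\mathcal F|/(4k+1)^{c+2}.
\]
\end{lemma}

\begin{proof}
Perturb the geodesic representative of a system in $\mathcal F$ to remove triple points. We obtain a connected $4$-valent ribbon graph with two legs and $k'\le k$ vertices. We modify it in three steps.

First, mark at most $c$ vertices that connect the components along a spanning tree. At each of them, exchange two adjacent half-edges in the cyclic order. Each exchange merges two components and raises the genus by at most one. The result is a single arc.

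Second, join the two legs through a spiral that winds $k-k'$ times around an annulus and has $k-k'$ crossings. Mark the joining edges. If $k=k'$, join the legs directly.

Third, glue one-holed tori into the innermost face of the spiral, and into all faces that touch a marked vertex or run along a marked edge. Glue disks into the other faces. The genus is now at most $g'+5c+4$. Add handles to one of the tori until the genus is $g$.

Suppose that the lifts of the new diagram bound a disk with at most two corners. This disk is a union of lifts of disk faces. So it avoids the marked vertices and edges, and lies either over the spiral or over the unchanged part of the old diagram. The first case is impossible, because lifts of the spiral cross at most once. In the second case the disk also maps to the original surface, which is impossible for geodesics. By Section \ref{curves}, we have obtained a minimal diagram of a primitive curve with $k$ self-intersections.

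Fix one minimal diagram for each resulting orbit. By Theorem \ref{reid}, any other is related to it by third Reidemeister moves. These take place in triangular disk faces, which have no marked vertex as a corner and no marked edge as a side. So the marks can be carried to the fixed diagram, and the moves commute with undoing the construction. The original orbit is thus determined by the new one and by at most $c+2$ half-edges of the fixed diagram.
\end{proof}

\begin{lemma}\label{gauss}
If $\nu=\min(k,2g)\to\infty$ and $k=O(\nu)$, then $N_g(k)\ge4^\nu\,\nu!\,e^{-o(\nu)}$.
\end{lemma}

\begin{proof}
Put $n=\nu-\lceil\nu^{3/4}\rceil$. Pair the half-edges of $n$ labeled $4$-valent vertices uniformly at random. Of the $(4n-1)!!$ pairings, $2^{2n-1}(2n-1)!$ form a single curve. This is a proportion of order $n^{-1/2}$.

Reveal the pairing one edge at a time. When $2i$ half-edges are left, each side of the next edge closes a face with probability at most $1/(2i-1)$. So the expected number of faces is $O(\log n)$. By Markov's inequality, at least half of the single curves have at most $n^{2/3}$ faces. Each ribbon graph comes from at most $4^nn!$ pairings. We therefore get at least $(2n-1)!/(4\cdot n!)=4^\nu\nu!\,e^{-o(\nu)}$ such ribbon graphs.

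Insert a spiral with $k-n$ crossings in one edge, as in Lemma \ref{close}. Glue a one-holed torus into its innermost face and into all the old faces. The genus is at most $n/2+n^{2/3}+2\le g$, and we add handles to reach $g$. As before, the diagram is minimal, and each orbit arises from $O(k^2)$ ribbon graphs.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Passing to a subsequence, we may assume that $k/\nu\to\theta\in[1,\infty)$.

Fix $q$, take $\Lambda=C$ in \eqref{above2}, and sum over $h$ and $b$. By \eqref{range}, $2g'\le\nu+2$. There are at most $g$ orbits of simple curves. As $\sqrt g=o(k)$, Theorem \ref{growth} gives
\[
N_g(\le k)\le\nu!\,q^{-k}A(q)^{-\nu}e^{o(k)}.
\]
Taking the infimum over $q$ proves the upper bound.

If $\theta=1$, the lower bound is Lemma \ref{gauss}. Let $\theta>1$, so that $\nu=2g$. The continuous function $\theta(q)$ takes every value in $(1,\infty)$. Choose $q$ with $\theta(q)$ slightly less than $\theta$, and put $g'=g-\lceil g^{9/10}\rceil$.

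By Lemma \ref{components}, most of the weight of $U_{g'}(1,1)$ lies on systems with $2g\theta(q)+o(g)\le k$ crossings and at most $g^{6/7}$ distinct closed components. By Theorem \ref{growth}, the number of their orbits is at least
\[
(2g')!\,A(q)^{-2g'}q^{-2g\theta(q)}e^{-o(g)}\ge(2g)!\,e^{2gf(\theta(q))-o(g)}.
\]
Delete repeated copies of components. The systems still fill, and their crossing numbers do not increase. Every multiplicity is at most $k$, so we lose a factor of at most $k^{g^{6/7}}=e^{o(g)}$. Lemma \ref{close} with $c=\lfloor g^{6/7}\rfloor$ loses another factor $e^{o(g)}$. Now let $\theta(q)\to\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
We may assume that $g$ is large. Take $q=1/2$. By \eqref{range} and Theorem \ref{growth}, $Z_{g'}\le C^kk!$ in Proposition \ref{above}. For $k\ge\sqrt g$, the result now follows from \eqref{above2} and Lemma \ref{gauss}.

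Let $k\le\sqrt g$. We use $S(b,r)/b!\le e^r/r!$ and $\binom{g+r-1}{r-1}\le(2g)^{r-1}/(r-1)!$. The quantity $(2g)^{r-1}/(r!(r-1)!)$ increases with $r$ for $r\le k+2$. Since $r\le b\le k+2-2h$, Proposition \ref{above} gives
\begin{equation}\label{low}
N_{g;h,b}\le C^k\,\frac{g^{k+1}}{k!}\Big(\frac{(k+2)^2}{2g}\Big)^{2h}.
\end{equation}
Summing over $h$ and $b$ proves the upper bound.

For the lower bound, fix a planar diagram with $k$ crossings. Distribute the genus $g$ among its $k+2$ faces, giving each face positive genus. These diagrams are minimal and admit no third Reidemeister move. By Theorem \ref{reid}, each orbit arises at most $4k$ times. So $N_g(k)\ge\binom{g-1}{k+1}/4k\ge C^{-k}(g/k)^{k+1}$.
\end{proof}

\section{Topological consequences}

The upper bounds above keep track of the subsurface filled by the curve. Comparing them with the lower bounds identifies this subsurface for a typical orbit.

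\begin{proof}[Proof of Corollary \ref{genus}]
Fix $\epsilon>0$. Suppose first that $k=o(\sqrt g)$. By \eqref{low} and Theorem \ref{small}, the proportion of orbits with $h\ge\epsilon k$ is at most
\[
C^k\big((k+2)^2/g\big)^{2\epsilon k},
\]
which tends to $0$.

Now consider the range of Theorem \ref{main}, where $N_g(k)\ge\nu!$ eventually and $k=O(\nu)$. Take $q=1/2$ in \eqref{above2}. If $\Lambda$ is large enough in terms of $\epsilon$, the orbits with $b\ge\epsilon\nu$ number at most $\nu!\,e^{-\nu}$. The orbits with $2h+b\le(1-\epsilon)\nu$ number at most $C^\nu\lceil(1-\epsilon)\nu\rceil!$, which is $o(\nu!)$. So with probability tending to $1$, we have $(1-2\epsilon)\nu\le2h\le\nu+2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} T. Aougab and J. Souto, \emph{Counting curve types}, Amer. J. Math. 140 (2018). arXiv:1606.06067.

\bibitem{Bedard} R. B\'edard, \emph{On the Brauer liftings for modular representations}, J. Algebra 93 (1985).

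\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.

\bibitem{BO} S. Bloch and A. Okounkov, \emph{The character of the infinite wedge representation}, Adv. Math. 149 (2000).

\bibitem{Budd} T. Budd, \emph{Double-scaled SYK from boundary metrics of planar maps}, arXiv:2607.01995.

\bibitem{BL} T. Budzinski and B. Louf, \emph{Local limits of uniform triangulations in high genus}, Invent. Math. 223 (2021).

\bibitem{CFP} P. Cahn, F. Fanoni and B. Petri, \emph{Mapping class group orbits of curves with self-intersections}, arXiv:1603.00846.

\bibitem{DN1} N. Do and P. Norbury, \emph{A $q$-analogue of Mirzakhani's recursion for Weil--Petersson volumes}, arXiv:2510.12431.

\bibitem{DN2} N. Do and P. Norbury, \emph{From double-scaled SYK correlators to Weil--Petersson volumes}, arXiv:2511.21421.

\bibitem{ER} R. Ehrenborg and M. Readdy, \emph{Juggling and applications to $q$-analogues}, Discrete Math. 157 (1996).

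\bibitem{Eynard} B. Eynard, \emph{Counting surfaces}, Birkh\"auser, 2016.

\bibitem{GR} I. Gessel and C. Reutenauer, \emph{Counting permutations with given cycle structure and descent set}, J. Combin. Theory Ser. A 64 (1993).

\bibitem{GMM} A. Giacchetto, P. Maity and E. Mazenc, \emph{Matrix correlators as discrete volumes of moduli space I}, preprint, 2025.

\bibitem{GJ} I. Goulden and D. Jackson, \emph{The KP hierarchy, branched covers, and triangulations}, Adv. Math. 219 (2008).

\bibitem{dGS} M. de Graaf and A. Schrijver, \emph{Making curves minimally crossing by Reidemeister moves}, J. Combin. Theory Ser. B 70 (1997).

\bibitem{HS1} J. Hass and P. Scott, \emph{Intersections of curves on surfaces}, Israel J. Math. 51 (1985).

\bibitem{HS2} J. Hass and P. Scott, \emph{Shortening curves on surfaces}, Topology 33 (1994).

\bibitem{JKMS} D. Jafferis, D. Kolchmeyer, B. Mukhametzhanov and J. Sonner, \emph{JT gravity with matter, generalized ETH, and random matrices}, arXiv:2209.02131.

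\bibitem{LRST} M. Liu, K. Rafi, J. Souto and M. Trin, \emph{Large genus asymptotics of frequencies of non-simple curves}, preprint.

\bibitem{Mir1} M. Mirzakhani, \emph{Simple geodesics and Weil--Petersson volumes of moduli spaces of bordered Riemann surfaces}, Invent. Math. 167 (2007).

\bibitem{Mir2} M. Mirzakhani, \emph{Growth of Weil--Petersson volumes and random hyperbolic surfaces of large genus}, J. Differential Geom. 94 (2013).

\bibitem{MZ} M. Mirzakhani and P. Zograf, \emph{Towards large genus asymptotics of intersection numbers on moduli spaces of curves}, Geom. Funct. Anal. 25 (2015).

\bibitem{Mondal} S. Mondal, \emph{Asymptotic enumeration of minimally intersecting filling curve systems on closed surfaces}, arXiv:2610.09102.

\bibitem{Norbury} P. Norbury, \emph{Counting lattice points in the moduli space of curves}, Math. Res. Lett. 17 (2010).

\bibitem{Okuyama} K. Okuyama, \emph{Discrete analogue of the Weil--Petersson volume in double scaled SYK}, arXiv:2306.15981.

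\bibitem{Parlier} H. Parlier, \emph{Counting curves with bounded intersection}, arXiv:2610.32723.

\bibitem{Sapir} J. Sapir, \emph{Orbits of non-simple closed curves on a surface}, preprint, 2016.

\end{thebibliography}

\end{document}
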